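# Iterated Revision as Conditionalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The postulates for iterated belief revision are qualitative, but the standard way to satisfy them, Spohn's conditionalization, computes with numbers. We prove that the numbers are forced. Consider an agent that starts without beliefs and obeys the AGM postulates and the first two postulates of Darwiche and Pearl. It is indifferent to the names of propositions and to the interleaving of unrelated inputs if and only if it revises by conditionalization, with impartial strengths in an essentially unique ordered abelian group. This yields a representation theorem for Spohn's system of the kind Hunter asked for in 1991. No such agent has finite memory, and two further postulates single out the operator of Darwiche and Pearl. A companion theorem shows that qualitative postulates on intention revision force the agent to maximize a sum of commitment weights.

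**Keywords:** Iterated belief revision · Ranking functions · Intention

## 1. Introduction

One morning your household robot hears that a parcel is coming, and then that the plumber is coming. At noon it learns that one of the visits is off, and it gives up on the parcel. Your neighbour's robot received the first two messages in the other order, and it gives up on the plumber. You ask for a model that does not care how news about unrelated matters happens to be interleaved.

The engineers expect a small patch. Their robot stores an ordering of possibilities and no numbers, and they would like to keep it that way. Their first patch always trusts the parcel, because it comes first in the dictionary. Their second makes the robot forget its conditional beliefs whenever it is surprised.

The version that finally passes the tests has a habit nobody ordered. The courier has called five times, alternating between "this morning" and "this afternoon". The plumber has done the same three times. Told that one of them will not come at all, the robot keeps the parcel. It has been counting.

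We show that the engineers had no choice.

### 1.1. Where the numbers come from

Following Shoham (2009), van Zee et al. (2020) model an agent by a database of beliefs and a database of time-stamped intentions. They represent iterated revision by a total pre-order for the beliefs and a selection function for the intentions. Their postulates leave much freedom in both. Their concrete operator uses the ranking functions of Spohn (1988), as does that of Darwiche and Pearl (1997). Is this one design among many, or does something single it out?

The question is older than those postulates. Spohn rejected two rules for revising orderings, partly because independent inputs failed to commute. Hunter (1991) proved that revision of orderings cannot be reversible. He then asked for "a representation theorem for the Spohn system", that is, for axioms that hold of a revision function exactly when it is Spohnian. Hild and Spohn (2008) obtained a theorem of this kind for iterated *contraction*, under structural assumptions from measurement theory. We know of none for revision.

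### 1.2. Methodology: measuring one subject against another

We add two requirements to the usual ones. Renaming propositions should make no difference, and neither should the interleaving of streams of inputs that share no vocabulary.

The agent can then serve as its own measuring instrument. Tell it the same story about two unrelated subjects, and then tell it that something is wrong in one of them. Its reaction compares a difference in plausibility on the first subject with a difference on the second. The postulates of Darwiche and Pearl only say that certain *orderings* survive a revision. In the presence of a second subject, they say that the *differences* survive, and that is conditionalization.

### 1.3. Results

The main result (Theorem 1) is that the two requirements characterize conditionalization with impartial strengths. It needs no solvability, continuity or Archimedean axiom. It holds for propositional logic and for temporal logics without a time bound. It extends to other kinds of input (Theorem 2), including Hunter's (Corollary 2).

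We also prove the following.

- Under an Archimedean postulate, the requirement on interleavings can be weakened to a version of Parikh's relevance axiom, and the ranks are real numbers (Theorem 3).
- An agent meeting the two requirements needs infinitely many states, already for four propositions. Its state therefore cannot be a total pre-order (Theorem 4).
- Exactly one operator meets two further postulates, namely that of Darwiche and Pearl (Theorem 5).
- Three postulates, added to those of van Zee et al., characterize intention revision by additive weights (Theorem 6).

### 1.4. Map of the paper

Section 2 fixes the framework. Section 3 presents the representation theorems for belief, and Section 4 their consequences. Section 5 adds intentions. Related and future work are discussed in Sections 6 and 7. Proofs that are not given in full in the text are in the appendices.

## 2. Histories of revision

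### 2.1. Language

Let $\mathcal L$ be a language with $\top$ and the Boolean connectives, interpreted classically over a set $\mathbb M$ of models. It has infinitely many *letters*. Each letter is a *contingent* formula: it and its negation are both consistent. Each formula $\varphi$ contains a finite set $V(\varphi)$ of letters. A *renaming* $\pi$ is a permutation of the letters, applied to formulas by substitution. We assume that renamings preserve logical consequence, and that:

**(L)** Two consistent formulas without a common letter are jointly consistent.

Propositional logic, LTL and CTL\* qualify. For the last two, (L) follows by taking the synchronous product of two models.

**Remark 1.** In the logic PAL of van Zee et al., revision acts on *strong beliefs*, the Boolean combinations of formulas $\Box_0\varphi$. Every consistent strong belief is consistent both with $\Box_0p_t$ and with its negation, for an ordinary proposition $p$ and large $t$. Strong beliefs thus form a countable atomless Boolean algebra, and such an algebra is free on infinitely many generators. Our results apply with any set of free generators as the letters.

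### 2.2. Preliminaries: iterated revision

A *history* is a finite sequence of consistent formulas, its *inputs*. We write $\langle\rangle$ for the empty history, and juxtaposition or a dot for concatenation. As in Lehmann (1995), we describe an agent by the formula $B(\sigma)$ that it believes after each history $\sigma$. This assumes nothing about its internal states.

**Definition 1 (Operator).** An *operator* is a function $B$ from histories to formulas that satisfies the following postulates, whenever the inputs displayed are consistent.

- (R0) $B(\langle\rangle)\equiv\top$.
- (R1) $B(\sigma\varphi)\models\varphi$.
- (R2) If $B(\sigma)\wedge\varphi$ is consistent, then $B(\sigma\varphi)\equiv B(\sigma)\wedge\varphi$.
- (R3) $B(\sigma\varphi)$ is consistent.
- (R4) If $\varphi\equiv\psi$, then $B(\sigma\varphi)\equiv B(\sigma\psi)$.
- (R5) $B(\sigma\varphi)\wedge\psi\models B(\sigma\cdot(\varphi\wedge\psi))$.
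- (R6) If $B(\sigma\varphi)\wedge\psi$ is consistent, then $B(\sigma\cdot(\varphi\wedge\psi))\models B(\sigma\varphi)\wedge\psi$.
- (C1) If $\psi\models\varphi$, then $B(\sigma\varphi\psi)\equiv B(\sigma\psi)$.
- (C2) If $\psi\models\neg\varphi$, then $B(\sigma\varphi\psi)\equiv B(\sigma\psi)$.

We identify operators whose values are logically equivalent.

Postulate (R0) says that the history records everything the agent has been told. Postulates (R1)–(R6) are the AGM postulates (Alchourrón et al., 1985), in the form of Katsuno and Mendelzon (1991) as adapted by Darwiche and Pearl. The remaining two postulates of Darwiche and Pearl are optional here:

- (C3) If $B(\sigma\psi)\models\varphi$, then $B(\sigma\varphi\psi)\models\varphi$.
- (C4) If $B(\sigma\psi)\not\models\neg\varphi$, then $B(\sigma\varphi\psi)\not\models\neg\varphi$.

The usual semantics carries over to our infinite language.

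**Lemma 1.** *$B$ is an operator iff there are total pre-orders $\le_\sigma$ on $\mathbb M$ such that:*

- *(F0) $\le_{\langle\rangle}$ ties all models;*
- *(F1) $\le_{\sigma\varphi}$ and $\le_\sigma$ agree on $Mod(\varphi)$, and they agree on $Mod(\neg\varphi)$;*
- *(F2) $Mod(B(\sigma))=\min(\mathbb M,\le_\sigma)$ and $Mod(B(\sigma\varphi))=\min(Mod(\varphi),\le_\sigma)$.*

*These pre-orders are unique.*

A *cell* of $\sigma$ is a consistent conjunction that contains each input of $\sigma$ or its negation. We identify equivalent cells. By (F0) and (F1), the models of a cell are tied.

For consistent formulas, $\chi\le_\sigma\chi'$ compares their minimal models, and $<_\sigma$ and $\approx_\sigma$ are its strict and symmetric parts. Thus $\chi\le_\sigma\chi'$ iff $\chi$ is consistent with $B(\sigma\cdot(\chi\vee\chi'))$. Postulates written with $\le_\sigma$ are therefore statements about beliefs alone.

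### 2.3. Conditionalization

An *ordered group* is an abelian group $G$ with a total order that is invariant under addition.

**Definition 2 (Conditionalization).** A *ranking function* is a map $\kappa:\mathbb M\to G$ with finite range and minimum $0$. For consistent $\varphi$, let $\kappa(\varphi)=\min_{m\models\varphi}\kappa(m)$. For contingent $\varphi$ and $x\ge0$, let
$$
\kappa[\varphi,x](m)=\begin{cases}\kappa(m)-\kappa(\varphi)&\text{if } m\models\varphi,\\ \kappa(m)-\kappa(\neg\varphi)+x&\text{if } m\models\neg\varphi.\end{cases}
$$
For $x<0$, let $\kappa[\varphi,x]=\kappa[\neg\varphi,-x]$.

When an input is a bare formula, the agent must supply the strength $x$ itself.

**Definition 3 (Strength function).** A *strength function* $\alpha$ assigns a positive element $\alpha(\sigma,\varphi)\in G$ to each history $\sigma$ and contingent $\varphi$. It generates ranking functions by
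$$\kappa_{\langle\rangle}=0,\qquad \kappa_{\sigma\varphi}=\kappa_\sigma[\varphi,\alpha(\sigma,\varphi)],$$
with $\kappa_{\sigma\varphi}=\kappa_\sigma$ for valid $\varphi$. We let $B_\alpha(\sigma)$ be the disjunction of the cells of $\sigma$ of rank $0$.

By Lemma 1, $B_\alpha$ is an operator. The operator of Darwiche and Pearl, written $B_\bullet$, is given by $G=\mathbb Z$ and $\alpha(\sigma,\varphi)=\kappa_\sigma(\neg\varphi)+1$.

## 3. Revision of belief

### 3.1. Revision postulates

Histories are *unrelated* if they share no letter. An *interleaving* of histories merges them and keeps the internal order of each. A *copy* of $\sigma$ is a history $\pi\sigma$. Our two postulates are these.

**(Sym)** $B(\pi\sigma)\equiv\pi B(\sigma)$ for every renaming $\pi$.

**(Comm)** If $\rho$ and $\rho'$ are interleavings of the same two unrelated histories, then $B(\rho\chi)\equiv B(\rho'\chi)$ for all consistent $\chi$.

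Postulate (Sym) says that letters have no standing apart from what the agent has heard about them. Postulate (Comm) says that $\le_\rho$ and $\le_{\rho'}$ coincide. It never exchanges two inputs about the same subject.

**Example 1 (Running example).** Let $p$ say that the parcel is coming and $p'$ that the plumber is. After $p\cdot p'\cdot(\neg p\vee\neg p')$, lexicographic revision (Nayak et al., 2003) keeps the later report $p'$. Natural revision (Boutilier, 1996) and restrained revision (Booth and Meyer, 2006) keep the earlier report $p$. All three violate (Comm). The operator $B_\bullet$ believes that exactly one visit is off, and leaves open which.

### 3.2. Representation theorem

**Definition 4 (Impartiality).** A strength function is *impartial* if:

- (S1) $\alpha(\pi\sigma,\pi\varphi)=\alpha(\sigma,\varphi)$ for every renaming $\pi$;
- (S2) $\alpha(\rho,\varphi)=\alpha(\sigma,\varphi)$ whenever $\rho$ interleaves $\sigma$ with a history unrelated to $\sigma\varphi$.

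Constant strengths are impartial. More generally, so is every strength that depends only on $\kappa_\sigma(\neg\varphi)$, such as that of $B_\bullet$ (see Appendix A).

**Theorem 1 (Representation Theorem).** *An operator $B$ satisfies (Sym) and (Comm) iff $B=B_\alpha$ for an impartial strength function $\alpha$ with values in an ordered group. In that case:*

1. *$\alpha$ and the ordered group generated by its values are unique up to isomorphism;*
2. *$B$ satisfies (C3) and (C4) iff $\alpha(\sigma,\varphi)\ge\kappa_\sigma(\neg\varphi)$ for all $\sigma$ and contingent $\varphi$.*

*Proof sketch.* Regard a pair of cells of a history as a formal difference. To add differences, concatenate unrelated copies of their histories and conjoin the cells. The pre-order of the resulting history gives the sum a sign. If the sum cancels formally, a renaming that permutes the copies carries one side to the other. By (Sym) and (Comm) this renaming is an automorphism of a finite total pre-order, so the two sides are tied. The differences therefore form an ordered group.

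Now let $c,d$ be cells of $\sigma$ that are both consistent with $\varphi$. With an unrelated copy $\pi\sigma$ present, $c\wedge\pi d$ and $d\wedge\pi c$ are tied. By (C1), their $\varphi$-models remain tied after revision by $\varphi$. The copy has not been touched, so the difference between $c$ and $d$ within $\varphi$ has not changed. Postulate (C2) does the same for $\neg\varphi$. ∎

The general group cannot be told apart from the integers by any finite experiment.

**Corollary 1.** *An operator satisfies (Sym) and (Comm) iff, on each finite set of histories, it agrees with some $B_\alpha$ where $\alpha$ is impartial and has values in $\mathbb N$.*

### 3.3. Other kinds of input

The argument never uses that an input ends up being believed. It only uses that the input preserves the ordering within each block of some partition.

**Definition 5 (Input system).** An *input system* is a set $E$ on which the renamings act. Each $e\in E$ has a finite set $V(e)$ of letters. It also has a finite set $Q(e)$ of consistent, mutually exclusive and jointly exhaustive formulas with letters in $V(e)$. We require $V(\pi e)=\pi V(e)$ and $Q(\pi e)=\pi Q(e)$, and that $\pi e=e$ if $\pi$ fixes every letter in $V(e)$.

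A history is now a finite sequence over $E$. Its cells are the consistent conjunctions of one member of $Q(e)$ for each of its inputs $e$.

**Theorem 2 (Arbitrary inputs).** *Suppose each history $\sigma$ has a total pre-order $\le_\sigma$ on $\mathbb M$, and:*

- *(A0) $\le_{\langle\rangle}$ ties all models;*
- *(A1) $\le_{\sigma e}$ and $\le_\sigma$ agree on $Mod(\theta)$ for each $\theta\in Q(e)$;*
- *(A2) $c\le_\sigma d$ iff $\pi c\le_{\pi\sigma}\pi d$, for all cells $c,d$ of $\sigma$;*
- *(A3) all interleavings of two unrelated histories have the same pre-order.*

*Then there are ranking functions $\kappa_\sigma$, with values in one ordered group, such that:*

- *(a) $m\le_\sigma m'$ iff $\kappa_\sigma(m)\le\kappa_\sigma(m')$;*
- *(b) $\kappa_{\pi\sigma}(\pi c)=\kappa_\sigma(c)$ for every cell $c$ of $\sigma$;*
- *(c) $\kappa_\rho=\kappa_\sigma+\kappa_\tau$ if $\rho$ is an interleaving of unrelated $\sigma$ and $\tau$;*
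- *(d) $\kappa_{\sigma e}-\kappa_\sigma$ is constant on $Mod(\theta)$ for each $\theta\in Q(e)$.*

We often use a consequence of (c). If $\sigma\chi$ and $\tau\theta$ are unrelated and $\rho$ interleaves $\sigma$ and $\tau$, then
$$\kappa_\rho(\chi\wedge\theta)=\kappa_\sigma(\chi)+\kappa_\tau(\theta).\tag{1}$$
Indeed, let $c$ and $c'$ be cells of least rank consistent with $\chi$ and $\theta$ respectively. By (L), $\chi\wedge c\wedge\theta\wedge c'$ is consistent, so the two minima are attained together.

For a conditional input "if $\varphi$ then $\psi$", take the consistent formulas among $\varphi\wedge\psi$, $\varphi\wedge\neg\psi$ and $\neg\varphi$ as blocks. Then (d) is the principle of conditional preservation of Kern-Isberner (2004) for one conditional, now derived from ordinal premises.

Hunter's inputs are pairs $(\varphi,a)$, where $a$ belongs to a set $A$ of *attitudes*, such as firm belief or suspension of judgment. We assume no structure on $A$. We take $\varphi$ contingent and $Q(\varphi,a)=\{\varphi,\neg\varphi\}$, and renamings leave $a$ fixed. One more postulate says that an attitude means the same on every subject.

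- (A4) If $\sigma\cdot(\varphi,a)$ and $\tau\cdot(\psi,a)$ are unrelated, then $\varphi\wedge\neg\psi$ and $\neg\varphi\wedge\psi$ are tied after their concatenation.

**Corollary 2 (Spohn's system).** *A family of total pre-orders satisfies (A0)–(A4) iff there are an ordered group $G$ and a map $s:A\to G$ such that the pre-orders are induced by*
$$\kappa_{\langle\rangle}=0,\qquad\kappa_{\sigma\cdot(\varphi,a)}=\kappa_\sigma[\varphi,s(a)].$$

### 3.4. Real-valued ranks

We return to bare formulas as inputs. Parikh (1999) proposed that revision should respect a splitting of the language. For histories, this reads:

**(Rel)** If $\rho$ is an interleaving of unrelated $\sigma$ and $\tau$, then $B(\rho)\equiv B(\sigma)\wedge B(\tau)$.

Lexicographic revision satisfies (Sym) and (Rel), so these two do not imply (Comm). The next postulate says that any preference, repeated on enough subjects, outweighs any fixed implausibility.

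**(Arch)** Let $\chi<_\sigma\chi'$. For every history $\tau$ and consistent $\theta$ there is $n\ge1$ such that
$$\theta\wedge\bigwedge_{i=1}^n\pi_i\chi\ <_\rho\ \bigwedge_{i=1}^n\pi_i\chi'$$
whenever $\tau\theta,\pi_1(\sigma\chi\chi'),\dots,\pi_n(\sigma\chi\chi')$ are pairwise unrelated and $\rho$ interleaves $\tau,\pi_1\sigma,\dots,\pi_n\sigma$.

**Theorem 3 (Real-valued representation).** *An operator satisfies (Sym), (Rel) and (Arch) iff it equals $B_\alpha$ for an impartial real-valued $\alpha$. This $\alpha$ is unique up to a positive factor.*

In particular, these three postulates imply (Comm).

### 3.5. Examples

Neither postulate of Theorem 1 forces conditionalization alone.

**Example 2 (Without Comm).** Natural revision gives rank $0$ to the best models of the input and adds $1$ to all other ranks. It satisfies (Sym). After the history $p\cdot q$ it ties $\neg p\wedge q$ with $\neg p\wedge\neg q$, which no $B_\alpha$ does.

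**Example 3 (Without Sym).** Fix letters $p,q$. Call an input in a history *special* if its set of letters is exactly $\{p,q\}$, and the same is true of every earlier input that mentions $p$ or $q$. Take ranks in $\mathbb Z\times\mathbb Z$, ordered lexicographically. Special inputs apply natural revision to the second coordinate. Other inputs are conditionalized with strength $(1,0)$.

When a special input arrives, the two coordinates depend on disjoint sets of letters, so Lemma 1 shows that this is an operator. Property (c) holds by induction on histories, so (Comm) holds. Special inputs equivalent to $p$ and to $q$ reproduce Example 2.

## 4. Consequences for iterated revision

### 4.1. Finite memory is impossible

**Theorem 4.** *Let an operator satisfy (Sym) and (Comm), and allow only Boolean combinations of four fixed letters as inputs. There are infinitely many histories such that any two of them lead to different beliefs under some common continuation. Consequently, $\le_{\sigma\varphi}$ is not a function of $\le_\sigma$ and $\varphi$.*

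*Proof.* Take ranks from Theorem 1. Let $\sigma_n$ consist of the first $n$ terms of $p\wedge q,\ p\wedge\neg q,\ p\wedge q,\dots$, and let $x_n=\kappa_{\sigma_n}(\neg p)$. Just before each of these inputs arrives, its negation has rank $0$. Every model of $\neg p$ falsifies the input, so its rank rises by the strength of that input. Hence $x_0<x_1<x_2<\cdots$.

Let $\sigma'_n$ be the copy of $\sigma_n$ with letters $p',q'$. By (b) and (1),
$$\neg p\le_{\sigma_k\sigma'_n}\neg p'\iff x_k\le x_n\iff k\le n.$$
So the continuation $\sigma'_n\cdot(\neg p\vee\neg p')$ distinguishes $\sigma_n$ from every $\sigma_k$ with $k>n$.

If $\le_\sigma$ and $\varphi$ determined $\le_{\sigma\varphi}$, histories with the same pre-order would be indistinguishable. But the sixteen valuations carry only finitely many total pre-orders. ∎

**Example 4 (Running example, continued).** Let $q$ and $q'$ say that the respective visit is in the morning. The calls in the introduction form the history $\sigma_5\sigma'_3$. Every operator satisfying (Sym) and (Comm) keeps the parcel.

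### 4.2. The operator of Darwiche and Pearl

Two more postulates remove the freedom in $\alpha$. The first says that equally firm beliefs remain equally firm when each is reported once more. The second says that order is irrelevant when there is no conflict.

**(Eq)** If $\sigma\varphi$ and $\tau\psi$ are unrelated, $\varphi$ and $\psi$ are contingent, and $\neg\varphi\approx_{\sigma\tau}\neg\psi$, then $\neg\varphi\approx_{\sigma\tau\varphi\psi}\neg\psi$.

**(Ord)** If the inputs of $\sigma$ are jointly consistent and $\sigma'$ is a rearrangement of $\sigma$, then $\le_\sigma$ and $\le_{\sigma'}$ coincide.

**Theorem 5.** *$B_\bullet$ is the unique operator satisfying (Sym), (Comm), (Eq) and (Ord).*

### 4.3. Postulates of bounded depth

Postulates (R1)–(R6) and (C1)–(C4) speak of an arbitrary state and at most two further revisions. Ours speak of whole histories. The next result explains why a change of form is needed.

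**Proposition 1.** *For every $k$ there is an operator $B'$ with the following two properties.*

1. *$B'$ is not $B_\alpha$ for any strength function $\alpha$, impartial or not.*
2. *For every history $\sigma$ there is a history $\sigma'$ such that $B'(\sigma\rho)\equiv B_\bullet(\sigma'\rho)$ for all $\rho$ of length at most $k$.*

Consider any postulates that constrain the beliefs within $k$ revisions of an arbitrary state. If $B_\bullet$ satisfies them, so does $B'$, and they do not force conditionalization.

## 5. Adding intentions

### 5.1. Coherence

We use the definitions of van Zee et al., without a time bound. There is a finite set $Act$ of at least two actions. An *intention* is a pair $(a,t)\in Act\times\mathbb N$. A *database* is a finite set of intentions with at most one for each time. For a strong belief $\psi$ and a database $I$, the pair $(\psi,I)$ is *coherent* if $\psi$ is consistent with the joint precondition $Cohere(I)$ of the intended actions. Appendix C recalls this formula. We need only two facts about it.

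**Lemma 2.**

1. *If $(\psi,I)$ is coherent and $J\subseteq I$, then $(\psi,J)$ is coherent.*
2. *Let $J_1,\dots,J_k$ be subsets of a database $K$, with $k\ge1$. There is a consistent strong belief $\psi$ such that, for $J\subseteq K$, the pair $(\psi,J)$ is coherent iff $J\subseteq J_r$ for some $r$.*

### 5.2. Revision postulates

Let $\psi$ be consistent, and let $i$ be a new intention or the empty intention $\epsilon$, with $\{\epsilon\}$ read as $\emptyset$. The *options* of $(\psi,I,i)$ are the databases $J\subseteq I\cup\{i\}$ that cohere with $\psi$ and that include $\{i\}$ if $(\psi,\{i\})$ is coherent. The union of all options is a database: either they are all subsets of $I$, or they all contain $i$.

An *intention revision function* $\gamma$ assigns to each $(\psi,I,i)$ an option that is maximal under inclusion. This restates postulates (P1)–(P5) of van Zee et al. We add three postulates.

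**(P6)** If $\gamma(\psi,I,i)$ is an option of $(\psi',I',i')$, and $\gamma(\psi',I',i')$ is an option of $(\psi,I,i)$, then the two are equal.

**(P7)** Let $I\cup\{j\}$ be a database with $j\notin I$. Suppose $(\psi,J\cup\{j\})$ is coherent whenever $J\subseteq I$ and $(\psi,J)$ is coherent. Then $\gamma(\psi,I\cup\{j\},\epsilon)=\gamma(\psi,I,\epsilon)\cup\{j\}$.

**(P8)** Let $f$ be a strictly increasing map from the times in $I$ to $\mathbb N$, and write $fJ=\{(a,f(t)):(a,t)\in J\}$. Suppose that for all $J\subseteq I$, the pair $(\psi,J)$ is coherent iff $(\psi',fJ)$ is. Then $\gamma(\psi',fI,\epsilon)=f\gamma(\psi,I,\epsilon)$.

Postulate (P6) is the weak axiom of revealed preference. Postulate (P7) says that an intention which conflicts with nothing does not affect the others. Postulate (P8) says that, once the conflicts are given, only the temporal order of the intended actions matters.

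### 5.3. Representation theorem for intentions

**Definition 6 (Commitment weights).** A *weighting* $w$ assigns to each intention a positive element of an ordered group. Write $w(J)=\sum_{j\in J}w(j)$. The weighting is *ordinal* if, for all $J\ne J'$ whose union is a database, $w(J)-w(J')$ is nonzero and has the same sign as $w(fJ)-w(fJ')$ for every strictly increasing $f$ on their times.

**Theorem 6 (Representation Theorem for intentions).** *$\gamma$ is an intention revision function satisfying (P6)–(P8) iff there is an ordinal weighting such that $\gamma$ always selects the option of greatest weight.*

*Proof sketch.* Postulates (P6) and (P7) yield a total order on the subsets of each database that is unaffected by adding a common intention. Such an order need not be additive: several strict comparisons may sum to an identity (Kraft et al., 1959). Suppose they do. Stretch each time point into a block of slots, and use (P8) to give each comparison its own slots. Every intention on a winning side can be matched with a copy of itself on a losing side. We are free to give the losing copy the preferred slot. The winners together are then both better and worse than the losers together. ∎

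**Example 5 (Running example, continued).** The robot intends to shop at time 0, clean at time 1 and cook at time 2. It learns that shopping excludes each of the other two actions. With weights $w(a,t)=2^{-t}$ it keeps only the shopping. With weights $1+2^{-t-1}$ it saves as many intentions as possible, so it cleans and cooks. Both weightings are ordinal.

Joint revision in the sense of van Zee et al. revises the beliefs first and the intentions second. By Theorems 1 and 6, it satisfies our postulates exactly when the first step is impartial conditionalization and the second maximizes an ordinal weighting. Their extended Spohn-based operator, started from ignorance, is the case $B=B_\bullet$ and $w(a,t)=2^{-t}$.

## 6. Related work

### 6.1. Foundations of ranking theory

The closest result is that of Hild and Spohn (2008). They recover a ranking function, up to a factor, from iterated contractions, and they axiomatize that behaviour. They use laws specific to contraction, including a restricted commutativity law, together with richness and Archimedean conditions. The idea that belief change measures rank differences is theirs.

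We treat revision, where the strength of an input is an additional unknown at every step. Theorem 1 is an equivalence in which no richness condition is imposed on the operator, because the copies supplied by the language take its place. The price is that we need infinitely many letters and an agent that starts from ignorance.

Kern-Isberner (2004) develops conditional preservation for plausibility values that already carry an algebraic structure. Schwind et al. (2022) show that, under a mild assumption, ranking functions can encode the states of any operator satisfying the postulates of Darwiche and Pearl. There the transitions need not be conditionalizations, as they are in Theorem 1.

### 6.2. Relevance, symmetry and pre-orders

Invariance postulates were studied by Glaister (1998) and by Marquis and Schwind (2014). Kern-Isberner and Brewka (2017) extend Parikh's splitting to epistemic states and study it for ranking functions. We go in the other direction, from splitting to ranks. Parikh's original axiom splits the current belief set and conflicts with the postulates of Darwiche and Pearl (Aravanis et al., 2020). Postulate (Rel) splits the history and avoids that conflict.

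Hunter (1991) and Booth and Chandler (2017) argue against identifying states with total pre-orders, and Booth and Chandler (2018) characterize a richer ordinal structure. Under our postulates, Theorem 4 excludes every representation with finitely many states per finite vocabulary.

### 6.3. Measurement and intention revision

Separability and permutation invariance are known to give additive representations in ordered groups (Pivato, 2014), and the group construction in Appendix A follows that pattern. What we add is that the revision postulates supply separability and then force the dynamic law (d). The first step in the proof of Theorem 3 is a variant of the classical argument, going back to Hölder (1901), that Archimedean orders force commutativity. Proposition 1 is in the spirit of Scott and Suppes (1958).

Postulates for intention revision were given by Icard et al. (2010), Grant et al. (2010) and van Zee et al. (2020). None of these derives weights from qualitative premises. Orders invariant under increasing maps also occur in commutative algebra (Lindner, 2017), where additivity is part of the definition.

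## 7. Future work

Three questions remain open. The first is to classify the operators that satisfy (Sym) and (Rel) alone, a class containing both $B_\bullet$ and lexicographic revision. The second is whether a similar theorem holds when plausibility is only partially ordered, since our cancellation argument uses totality. The third is what remains of Theorem 6 if (P8) is required only for translations of time, so that durations may matter.

## 8. Conclusion

An agent that obeys the standard postulates, and that ignores both names and the interleaving of unrelated news, revises by Spohn's rule. Its ranks can be read off from its beliefs, and it cannot make do with finitely many states. Comparable postulates make its commitments additive. In both databases, the numerical structure follows from qualitative requirements.

## References

Alchourrón, C., Gärdenfors, P., Makinson, D., 1985. On the logic of theory change. *Journal of Symbolic Logic* 50.

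Aravanis, T., Peppas, P., Williams, M.-A., 2020. Incompatibilities between iterated and relevance-sensitive belief revision. *Journal of Artificial Intelligence Research* 69.

Booth, R., Chandler, J., 2017. The irreducibility of iterated to single revision. *Journal of Philosophical Logic* 46.

Booth, R., Chandler, J., 2018. On strengthening the logic of iterated belief revision: proper ordinal interval operators. arXiv:1807.09942.

Booth, R., Meyer, T., 2006. Admissible and restrained revision. *Journal of Artificial Intelligence Research* 26.

Boutilier, C., 1996. Iterated revision and minimal change of conditional beliefs. *Journal of Philosophical Logic* 25.

Darwiche, A., Pearl, J., 1997. On the logic of iterated belief revision. *Artificial Intelligence* 89.

Glaister, S., 1998. Symmetry and belief revision. *Erkenntnis* 49.

Grant, J., Kraus, S., Perlis, D., Wooldridge, M., 2010. Postulates for revising BDI structures. *Synthese* 175.

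Hild, M., Spohn, W., 2008. The measurement of ranks and the laws of iterated contraction. *Artificial Intelligence* 172.

Hölder, O., 1901. Die Axiome der Quantität und die Lehre vom Mass. *Berichte der Sächsischen Gesellschaft der Wissenschaften* 53.

Hunter, D., 1991. Non-monotonic reasoning and the reversibility of belief change. *Proc. UAI*. arXiv:1303.5723.

Icard, T., Pacuit, E., Shoham, Y., 2010. Joint revision of belief and intention. *Proc. KR*.

Katsuno, H., Mendelzon, A., 1991. Propositional knowledge base revision and minimal change. *Artificial Intelligence* 52.

Kern-Isberner, G., 2004. A thorough axiomatization of a principle of conditional preservation in belief revision. *Annals of Mathematics and Artificial Intelligence* 40.

Kern-Isberner, G., Brewka, G., 2017. Strong syntax splitting for iterated belief revision. *Proc. IJCAI*.

Kraft, C., Pratt, J., Seidenberg, A., 1959. Intuitive probability on finite sets. *Annals of Mathematical Statistics* 30.

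Lehmann, D., 1995. Belief revision, revised. *Proc. IJCAI*.

Lindner, F., 2017. Finite numbers of initial ideals in non-Noetherian polynomial rings. arXiv:1708.07680.

Marquis, P., Schwind, N., 2014. Lost in translation: language independence in propositional logic. *Artificial Intelligence* 206.

Nayak, A., Pagnucco, M., Peppas, P., 2003. Dynamic belief revision operators. *Artificial Intelligence* 146.

Parikh, R., 1999. Beliefs, belief revision, and splitting languages. In *Logic, Language and Computation* 2.

Pivato, M., 2014. Additive representation of separable preferences over infinite products. *Theory and Decision* 77.

Schwind, N., Konieczny, S., Pino Pérez, R., 2022. On the representation of Darwiche and Pearl's epistemic states for iterated belief revision. *Proc. KR*.

Scott, D., Suppes, P., 1958. Foundational aspects of theories of measurement. *Journal of Symbolic Logic* 23.

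Shoham, Y., 2009. Logical theories of intention and the database perspective. *Journal of Philosophical Logic* 38.

Spohn, W., 1988. Ordinal conditional functions: a dynamic theory of epistemic states. In *Causation in Decision, Belief Change, and Statistics II*.

van Zee, M., Doder, D., van der Torre, L., Dastani, M., Icard, T., Pacuit, E., 2020. Intention as commitment toward time. *Artificial Intelligence* 283. arXiv:2004.08144.

## Appendix A. Representation theorem proofs

### Proof of Lemma 1

Conditions (F0) and (F2) give (R0)–(R6) by the usual properties of minima in a total pre-order with finitely many levels. Condition (F1) then gives (C1) and (C2). The pre-orders are unique, because the models of a cell are tied and (F2) determines how any two cells compare.

Conversely, let $B$ be an operator. Fix $\sigma$ and put $g(\psi)=Mod(B(\sigma\psi))$. This is a nonempty subset of $Mod(\psi)$. By (R4)–(R6):

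$(*)$ If $\chi\models\psi$ and $g(\psi)$ meets $Mod(\chi)$, then $g(\chi)=g(\psi)\cap Mod(\chi)$.

Write $\chi\preceq_\sigma\chi'$ if $g(\chi\vee\chi')$ meets $Mod(\chi)$. This relation is total on consistent formulas. Let $\chi$ and $\chi'$ both imply $\psi$. Applying $(*)$ to $\chi\vee\chi'$ gives two facts.

1. If $g(\psi)$ meets $Mod(\chi)$, then $\chi\preceq_\sigma\chi'$.
2. If $g(\psi)$ meets $Mod(\chi')$ and $\chi\preceq_\sigma\chi'$, then $g(\psi)$ meets $Mod(\chi)$.

Suppose $\chi_1\preceq_\sigma\chi_2\preceq_\sigma\chi_3$, and let $\psi$ be their disjunction. The set $g(\psi)$ meets some $Mod(\chi_i)$, hence $Mod(\chi_1)$ by fact 2. Fact 1 gives $\chi_1\preceq_\sigma\chi_3$. So $\preceq_\sigma$ is transitive.

If a consistent $\chi$ implies a cell of $\sigma$, then (C1) and (C2) remove the inputs of $\sigma$ one at a time. With (R0) and (R2) we get $g(\chi)=Mod(\chi)$. In particular this holds for the cell itself, so $\chi$ is $\preceq_\sigma$-equivalent to that cell. Let $\le_\sigma$ order models as $\preceq_\sigma$ orders their cells.

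A consistent $\psi$ is the disjunction of its consistent pieces $\psi\wedge c$, where $c$ is a cell. By facts 1 and 2, $g(\psi)$ meets exactly the minimal pieces. By $(*)$ it contains all models of each piece it meets. This gives the second half of (F2), and $\psi=\top$ with (R2) gives the first.

Condition (F0) is immediate. For (F1), take two cells of $\sigma\varphi$ on the same side of $\varphi$. By (C1) or (C2), $\preceq_{\sigma\varphi}$ compares them as $\preceq_\sigma$ does, and hence as $\preceq_\sigma$ compares the cells of $\sigma$ that they imply. ∎

### Proof of Theorem 2

By (A0) and (A1), the models of a cell are tied. By (L), the cells of an interleaving of pairwise unrelated histories are exactly the conjunctions of one cell of each.

*Step 1: several histories.* All interleavings of pairwise unrelated $\sigma_1,\dots,\sigma_k$ have the same pre-order. Indeed, (A3) lets us move $\sigma_k$ to the front, then $\sigma_{k-1}$, and so on, until we reach $\sigma_1\cdots\sigma_k$.

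*Step 2: separability.* Let $\rho$ interleave unrelated $\sigma$ and $\tau$. Let $c,d$ be cells of $\sigma$ and $c',d'$ cells of $\tau$. Then
$$c\wedge c'\le_\rho d\wedge c'\iff c\le_\sigma d.\tag{2}$$
To see this, replace $\rho$ by $\sigma\tau$ using (A3), and then remove the inputs of $\tau$ one at a time using (A1). The same holds with $\sigma$ and $\tau$ exchanged. By transitivity:

(Sep) If $c\le_\sigma d$ and $c'\le_\tau d'$, then $c\wedge c'\le_\rho d\wedge d'$. The conclusion is strict if either premise is.

*Step 3: signs.* A *list* $L$ is a finite sequence of triples $(\sigma_i,c_i,d_i)$, where $c_i,d_i$ are cells of $\sigma_i$. Choose renamings such that the copies $\pi_i\sigma_i$ are pairwise unrelated. Let $\rho$ be their concatenation, and put
$$C=\bigwedge_i\pi_ic_i,\qquad D=\bigwedge_i\pi_id_i.$$
Define $\operatorname{sgn}L$ to be $1$, $0$ or $-1$ according as $C>_\rho D$, $C\approx_\rho D$ or $C<_\rho D$.

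Any two choices of copies differ by a single renaming, so by (A2) the sign does not depend on the choice. Let $\bar L$ result from exchanging each $c_i$ with $d_i$, so that $\operatorname{sgn}\bar L=-\operatorname{sgn}L$. By (Sep), the concatenation $LM$ of two lists satisfies
$$\operatorname{sgn}L\ge0\text{ and }\operatorname{sgn}M\ge0\ \Longrightarrow\ \operatorname{sgn}(LM)=\max(\operatorname{sgn}L,\operatorname{sgn}M),\tag{3}$$
and symmetrically for nonpositive signs.

*Step 4: cancellation.* In the free abelian group on the symbols $[\sigma,c]$, where $c$ is a cell of $\sigma$, let
$$v(L)=\sum_i\big([\sigma_i,c_i]-[\sigma_i,d_i]\big).$$
We claim that $v(L)=0$ implies $\operatorname{sgn}L=0$.

If $v(L)=0$, there is a permutation $s$ of the indices with $\sigma_{s(i)}=\sigma_i$ and $d_{s(i)}=c_i$. Let $\pi$ be the renaming that agrees with $\pi_{s(i)}\pi_i^{-1}$ on the letters of $\pi_i\sigma_i$, for each $i$, and fixes all other letters. Then $\pi C\equiv D$, and $\pi\rho$ is a concatenation of the same copies as $\rho$. By (A2) and Step 1, $\pi$ permutes the cells of $\rho$ and preserves $<_\rho$. If $C<_\rho\pi C$, then $C<_\rho\pi C<_\rho\pi^2C<_\rho\cdots$, which is impossible among finitely many cells. Likewise $\pi C<_\rho C$ is impossible. This proves the claim.

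It follows that $\operatorname{sgn}L$ depends only on $v(L)$. For if $v(L)=v(M)$ and $\operatorname{sgn}L>\operatorname{sgn}M$, then $L\bar M$ has sign $1$ by (3) and sign $0$ by the claim.

*Step 5: the group.* The elements $v(L)$ form a group $H$. By (3), those of sign $0$ form a subgroup $H_0$, the sign is constant on cosets of $H_0$, and sums of positive elements are positive. So $G=H/H_0$ is an ordered group.

Fix a minimal cell $c_0$ of $\sigma$. For a model $m$ of a cell $c$, let $\kappa_\sigma(m)$ be the class of $[\sigma,c]-[\sigma,c_0]$. For every list $L$,
$$\sum_i\big(\kappa_{\sigma_i}(c_i)-\kappa_{\sigma_i}(d_i)\big)\quad\text{has sign }\operatorname{sgn}L.\tag{4}$$
Lists of length one give (a), and show that $\kappa_\sigma$ has minimum $0$.

*Step 6: the remaining properties.* For (b), the list $(\pi\sigma,\pi c,\pi d),(\sigma,d,c)$ can be evaluated on the same copies as $(\sigma,c,d),(\sigma,d,c)$. The latter has sign $0$ by Step 4. By (4), $\kappa_{\pi\sigma}(\pi c)-\kappa_\sigma(c)$ does not depend on $c$. Both functions have minimum $0$, so the difference is $0$.

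For (c), Step 1 shows that the list
$$(\rho,c\wedge c',d\wedge d'),\ (\sigma,d,c),\ (\tau,d',c')$$
has the same sign as $(\sigma,c,d),(\tau,c',d'),(\sigma,d,c),(\tau,d',c')$, which is $0$. By (4), $\kappa_\rho-(\kappa_\sigma+\kappa_\tau)$ is constant. By (L), $\kappa_\sigma+\kappa_\tau$ has minimum $0$, so the constant is $0$.

For (d), let $c,d$ be cells of $\sigma$ that are consistent with $\theta\in Q(e)$. Choose $\pi\sigma$ unrelated to $\sigma e$. The sign of the list $(\sigma,d,c),(\sigma e,c\wedge\theta,d\wedge\theta)$ compares
$$\pi d\wedge c\wedge\theta\quad\text{with}\quad\pi c\wedge d\wedge\theta$$
after the history $\pi\sigma\cdot\sigma e$. Both formulas imply $\theta$. By (A1), they compare as $\pi d\wedge c$ and $\pi c\wedge d$ do after $\pi\sigma\cdot\sigma$, and these are tied by Step 4. By (4),
$$\kappa_{\sigma e}(c\wedge\theta)-\kappa_\sigma(c)=\kappa_{\sigma e}(d\wedge\theta)-\kappa_\sigma(d).$$
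This is (d). ∎

### Proof of Theorem 1

($\Rightarrow$) Let $Q(\varphi)$ consist of the consistent members of $\{\varphi,\neg\varphi\}$. The pre-orders of Lemma 1 satisfy (A0) and (A1). Since they are definable from $B$, (Sym) gives (A2) and (Comm) gives (A3). Take ranks from Theorem 2.

For contingent $\varphi$, put $\alpha(\sigma,\varphi)=\kappa_{\sigma\varphi}(\neg\varphi)$. By (R1) this is positive, and $\kappa_{\sigma\varphi}(\varphi)=0$. These two values determine the two constants in (d), so $\kappa_{\sigma\varphi}=\kappa_\sigma[\varphi,\alpha(\sigma,\varphi)]$. For valid $\varphi$, the single constant in (d) is $0$. Hence $B=B_\alpha$. Condition (S1) follows from (b), and (S2) from (1) with $\theta=\top$.

($\Leftarrow$) Let $\alpha$ be impartial. Property (b) follows from (S1) by induction on $\sigma$. We prove (c) by induction on the interleaving. By symmetry, suppose that $\rho\varphi$ interleaves $\sigma\varphi$ and $\tau$, and that $\kappa_\rho=\kappa_\sigma+\kappa_\tau$. A valid $\varphi$ changes nothing. For contingent $\varphi$, equation (1) gives $\kappa_\rho(\varphi)=\kappa_\sigma(\varphi)$ and $\kappa_\rho(\neg\varphi)=\kappa_\sigma(\neg\varphi)$, and (S2) gives $\alpha(\rho,\varphi)=\alpha(\sigma,\varphi)$. Therefore $\kappa_{\rho\varphi}=\kappa_{\sigma\varphi}+\kappa_\tau$. Now (b) yields (Sym), and (c) yields (Comm).

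If $\alpha(\sigma,\varphi)$ depends only on $\kappa_\sigma(\neg\varphi)$, the induction hypotheses supply the instances of (S1) and (S2) needed at each step. Every such $\alpha$ is therefore impartial.

*Uniqueness.* Let $B=B_\alpha=B_{\alpha'}$ with both strength functions impartial. Their ranks $\kappa$ and $\kappa'$ satisfy (a)–(c), and hence (4). The sign of a list depends only on $B$. So
$$\sum_i\big(\kappa_{\sigma_i}(c_i)-\kappa_{\sigma_i}(d_i)\big)\ \longmapsto\ \sum_i\big(\kappa'_{\sigma_i}(c_i)-\kappa'_{\sigma_i}(d_i)\big)$$
is a well-defined isomorphism between the ordered groups generated by the ranks. Every strength is a rank, and every rank is an integer combination of strengths. These are therefore the groups generated by $\alpha$ and $\alpha'$, and the isomorphism sends $\alpha$ to $\alpha'$.

*Postulates (C3) and (C4).* If $\alpha(\sigma,\varphi)\ge\kappa_\sigma(\neg\varphi)$, revision by $\varphi$ raises no rank in $Mod(\varphi)$ and lowers no rank in $Mod(\neg\varphi)$. This gives (C3) and (C4).

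Conversely, suppose $x=\alpha(\sigma,\varphi)<y=\kappa_\sigma(\neg\varphi)$. Then $\kappa_\sigma(\varphi)=0$. Choose $\pi(\sigma\varphi)$ unrelated to $\sigma\varphi$, and let
$$\psi=(\varphi\wedge\neg\pi\varphi)\vee(\neg\varphi\wedge\pi\varphi).$$
By (1), both disjuncts have rank $y$ after $\pi\sigma\cdot\sigma$. After the further input $\varphi$, their ranks are $y$ and $x$. So (C4) fails. ∎

### Proof of Corollary 1

Each instance of (Sym) or (Comm) involves two histories, which gives one direction.

For the other, let $B=B_\alpha$ with $\alpha$ impartial. Take a finite set of histories, which we may assume closed under prefixes. Let $F$ be the finite set of ranks they use. It generates a torsion-free group, isomorphic to some $\mathbb Z^r$. No nontrivial nonnegative rational combination of the differences $x-y$, with $x>y$ in $F$, is zero. By Gordan's theorem of the alternative, some homomorphism $h:\mathbb Z^r\to\mathbb Z$ is positive on all of them.

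Let $\alpha'=h\circ\alpha$ where $\alpha$ has its value in $F$, and $\alpha'=1$ elsewhere. As a function of $\alpha$, it is impartial. Since $h$ is additive and preserves the order on $F$, induction gives $\kappa'_\sigma=h\circ\kappa_\sigma$ for the chosen histories. ∎

### Proof of Corollary 2

Assume (A0)–(A4) and apply Theorem 2. Write $\kappa'=\kappa_{\sigma\cdot(\varphi,a)}$ and $x=\kappa'(\neg\varphi)-\kappa'(\varphi)$. By (d), and because $\kappa'$ has minimum $0$, we have $\kappa'=\kappa_\sigma[\varphi,x]$. By (1), postulate (A4) says that $x$ is the same for any two unrelated histories ending in the attitude $a$. By (b), we may rename any two such histories apart. So $x$ depends only on $a$, and we call it $s(a)$.

Conversely, conditionalization satisfies (A0) and (A1). The inductions in the proof of Theorem 1 give (b) and (c), hence (A2) and (A3). Equation (1) gives (A4). ∎

### Proof of Theorem 3

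Let $\alpha$ be impartial and real-valued. Theorem 1 gives (Sym), and (c) gives (Rel). By (b) and (1), the inequality in (Arch) reads $\kappa_\tau(\theta)+n\kappa_\sigma(\chi)<n\kappa_\sigma(\chi')$, which holds for large $n$.

Conversely, assume (Sym), (Rel) and (Arch). We first derive (2). In its notation, let $\rho'=\rho\cdot(c\vee d)\cdot c'$. By (F1), $c\wedge c'$ and $d\wedge c'$ compare in the same way after $\rho$ and after $\rho'$. By (Rel),
$$B(\rho')\equiv B(\sigma\cdot(c\vee d))\wedge c'.$$
All minimal models after $\rho'$ thus satisfy $c\wedge c'$ or $d\wedge c'$. Some of them satisfy $c\wedge c'$ iff $c\le_\sigma d$. This proves (2), and with it (Sep).

*Step 1: consecutive copies count equally.* Fix cells $c,d$ of $\sigma$. A word $x_1\cdots x_k$ over $\{c,d\}$ denotes the cell $\bigwedge_i\pi_ix_i$ of a concatenation of $k$ pairwise unrelated copies $\pi_i\sigma$. By (Sym), comparisons between words of equal length do not depend on the copies. We claim $cd\approx dc$.

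Otherwise we may assume $cd<dc$. Apply (Arch) to this preference, with $\tau$ a concatenation of two copies of $\sigma$ and $\theta=dc$. Choose the interleaving that puts the $n$ new pairs of copies, one after another, between the two halves of $\tau$. The cell $c(dc)^nd$ implies the right-hand side of (Arch), so
$$(dc)^{n+1}=d(cd)^nc\ <\ c(dc)^nd=(cd)^{n+1}.$$
But (Sep) gives $(cd)^{n+1}<(dc)^{n+1}$. This contradiction proves the claim.

*Step 2: (Comm) holds.* Let $\rho$ interleave unrelated $\sigma$ and $\tau$, and let $C=c\wedge c'$ and $D=d\wedge d'$ be cells of $\rho$. Choose $\pi(\sigma\tau)$ unrelated to $\rho$. The history $\rho\cdot\pi(\sigma\tau)$ interleaves $\sigma\cdot\pi\sigma$ and $\tau\cdot\pi\tau$. By Step 1 and (Sep), it ties $C\wedge\pi D$ with $D\wedge\pi C$.

Now split the same history into $\rho$ and $\pi(\sigma\tau)$. By (Sep), the tie is possible only if $C$ compares with $D$ after $\rho$ exactly as $\pi C$ compares with $\pi D$ after $\pi(\sigma\tau)$. By (Sym), $\le_\rho$ equals $\le_{\sigma\tau}$.

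*Step 3: the group is Archimedean.* Apply Theorem 1, with $G$ generated by the ranks. By (b) and (c), every element of $G$ is a difference of two ranks in a single history. Let $x=\kappa_\sigma(d)-\kappa_\sigma(c)>0$ and $y=\kappa_\tau(d')-\kappa_\tau(c')$. Postulate (Arch), for $c<_\sigma d$ and $\theta=d'$, gives an $n$ with $y\le\kappa_\tau(d')<nx$.

By Hölder's theorem, an Archimedean ordered group embeds in $\mathbb R$, uniquely up to a positive factor. With the uniqueness in Theorem 1, this completes the proof. ∎

## Appendix B. Iterated revision proofs

### Proof of Theorem 5

The operator $B_\bullet$ satisfies (Sym) and (Comm) by Theorem 1, and (Eq) by (1). After jointly consistent inputs, its rank for a model is the number of inputs that the model falsifies. This gives (Ord).

Now let $B$ satisfy the four postulates, so that $B=B_\alpha$ with $\alpha$ impartial. Suppose $\kappa_\sigma(\neg\varphi)=\kappa_\tau(\neg\psi)$ for contingent $\varphi,\psi$. Rename $\sigma\varphi$ and $\tau\psi$ apart. Then (Eq) and (1) give $\alpha(\sigma,\varphi)=\alpha(\tau,\psi)$. So $\alpha(\sigma,\varphi)=f(\kappa_\sigma(\neg\varphi))$ for some function $f$. Let $u=f(0)>0$. If both $\varphi$ and $\neg\varphi$ have rank $0$, revision by $\varphi$ just adds $u$ to the ranks of the models of $\neg\varphi$.

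With distinct letters, let
$$\sigma=(p\wedge q_1)\cdots(p\wedge q_n),\qquad\tau=r_1\cdots r_{n+1},\qquad\theta=\neg r_1\wedge\dots\wedge\neg r_{n+1}.$$
Every step of $p\cdot\sigma\tau$ is of the kind just described. So $\neg p$ and $\theta$ both end with rank $(n+1)u$. After $\sigma\cdot p\cdot\tau$, their ranks are $f(nu)$ and $(n+1)u$. By (Ord) they are still tied, so $f(nu)=(n+1)u$ for all $n\ge0$.

By induction on histories, all ranks lie in $\mathbb Nu$ and $\alpha(\sigma,\varphi)=\kappa_\sigma(\neg\varphi)+u$. Hence $B=B_\bullet$. ∎

### Proof of Proposition 1

Let $N=2^{k+1}+1$. Let $\tau_M$ be the history consisting of the letter $r$ followed by $M$ occurrences of the letter $p$. We claim that for $M\ge N$ and $\rho$ of length $j\le k$, the ranks of $B_\bullet$ have the form
$$\kappa_{\tau_M\rho}(m)=a(m)M+b(m),$$
with integers $a(m),b(m)$ that are independent of $M$ and satisfy $|b(m)|\le2^j$.

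This holds for $j=0$. Since $M>2^{k+1}$, such ranks are ordered as the pairs $(a,b)$ are ordered lexicographically. The minimal models of the next input therefore do not depend on $M$. Revision either subtracts their rank or adds $1$, so the bound on $b$ at most doubles. The claim follows, and with it
$$B_\bullet(\tau_N\rho)\equiv B_\bullet(\tau_{N+1}\rho)\quad\text{for all }\rho\text{ of length at most }k.\tag{5}$$

Define $B'(\tau_N\top\rho)=B_\bullet(\tau_{N+1}\rho)$ for all $\rho$, and let $B'$ agree with $B_\bullet$ on histories that do not begin with $\tau_N\top$. Under $B_\bullet$, the histories $\tau_N$ and $\tau_{N+1}$ have the same pre-order. So $B'$ is an operator by Lemma 1.

For property 2, if $\sigma$ begins with $\tau_N\top$, obtain $\sigma'$ by replacing that prefix with $\tau_{N+1}$. Otherwise take $\sigma'=\sigma$ and use (5).

For property 1, suppose $B'=B_\alpha$, and let $\kappa=\kappa_{\tau_N}=\kappa_{\tau_N\top}$ be given by $\alpha$. By (L), revising by a fresh letter $q_i$ just adds a constant to the ranks of the models of $\neg q_i$. After $\tau_Nq_1\cdots q_N$, the operator $B'$ ties each $\neg q_i$ with $\neg r$, and it ties $\bigwedge_i\neg q_i$ with $\neg p$. Hence $\kappa(\neg p)=N\kappa(\neg r)$. The history $\tau_N\top q_1\cdots q_{N+1}$ likewise gives $\kappa(\neg p)=(N+1)\kappa(\neg r)$. So $\kappa(\neg r)=0$, although $r$ is believed after $\tau_N$. This is a contradiction. ∎

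## Appendix C. Intention revision proofs

### Proof of Lemma 2

Strong beliefs of PAL are evaluated in trees whose levels are the time points. Edges are labelled by actions, with distinct labels on the edges leaving a node. The valuation obeys four conditions:

- $post(a)$ holds after an edge labelled $a$;
- a node satisfying $pre(a)$ has an $a$-successor;
- a node satisfying $pre(a,\bar b)$ has an $a$-successor satisfying $pre(\bar b)$;
- a node satisfying $pre(\bar a,b)$ satisfies $pre(\bar a)$.

Let $I$ have first time $t$ and last time $t'$. Then $Cohere(I)$ holds in a tree iff some node at level $t$ satisfies $pre(a_t,\dots,a_{t'})$ for a sequence that agrees with $I$. We read $Cohere(\emptyset)$ as $\top$.

For part 1, the last two conditions allow us to shorten such a sequence at either end. So $Cohere(I)\models Cohere(J)$ for $J\subseteq I$.

For part 2, let $\psi$ be the conjunction of $\neg Cohere(J)$ over all $J\subseteq K$ that lie in no $J_r$. These sets do not cohere with $\psi$. Since there are at least two actions, for each $r$ we can choose an action sequence $u_r$, starting at time $0$ and covering the times of $K$, that performs exactly those intentions of $K$ that lie in $J_r$.

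Take the full tree of action sequences and make every $post(a)$ true everywhere. Make $pre(\bar a)$ true at a node $u$ iff $u\bar a$ is a prefix of some $u_r$. The four conditions hold. For $J\subseteq K$, the formula $Cohere(J)$ is true in this tree iff $J$ lies in some $J_r$. The tree thus satisfies $\psi$ and witnesses the coherence of all these sets. ∎

### Proof of Theorem 6

($\Leftarrow$) The union of the options is a database, so there is a unique option of greatest weight. It is maximal under inclusion because weights are positive. In (P6), each of the two results weighs at least as much as the other, so they coincide. In (P7), the options for $I\cup\{j\}$ are the sets $J$ and $J\cup\{j\}$ with $J$ an option for $I$, and the conclusion follows. Postulate (P8) holds because the weighting is ordinal.

($\Rightarrow$) Consider distinct sets $J,J'$ whose union is a database. By Lemma 2, fix a belief $\psi$, depending only on the unordered pair, under which the coherent subsets of $J\cup J'$ are the subsets of $J$ and the subsets of $J'$. Then $\gamma(\psi,J\cup J',\epsilon)$ is $J$ or $J'$. Write $J\succ J'$ in the first case and $J'\succ J$ in the second.

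*(i) In every revision, the result $J$ satisfies $J\succ J'$ for each other option $J'$.* Otherwise $J'\succ J$. Postulate (P6), applied to this revision and the one defining $\succ$, gives $J=J'$.

*(ii) $\succ$ is transitive on the subsets of a database.* It suffices to exclude a cycle of three sets. Apply Lemma 2 to these three and revise their union by $\epsilon$. The result is one of them, and by (i) it beats the other two.

*(iii) If $j\notin J\cup J'$ and $J\cup J'\cup\{j\}$ is a database, then $J\succ J'$ iff $J\cup\{j\}\succ J'\cup\{j\}$.* Let $\psi$ be the belief chosen for the two larger sets, and suppose $J\succ J'$. By maximality and (i), $\gamma(\psi,J\cup J',\epsilon)=J$. Then (P7) gives $J\cup\{j\}\succ J'\cup\{j\}$. Exchanging $J$ and $J'$ gives the converse.

*(iv) $J\succ J'$ iff $fJ\succ fJ'$, for strictly increasing $f$.* This is (P8).

*(v) Suppose $J_r\succ J'_r$ for $r=1,\dots,k$, with $k\ge1$, and that these $2k$ sets are pairwise disjoint subsets of a database. Then $\bigcup_rJ_r\succ\bigcup_rJ'_r$.* Replace one $J_r$ at a time by $J'_r$, using (iii) and (ii).

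*(vi) There are no comparisons $J_r\succ J'_r$, for $r=1,\dots,k$ with $k\ge1$, whose indicator functions satisfy $\sum_r(1_{J_r}-1_{J'_r})=0$.*

Suppose there are. By (iii) we may assume $J_r\cap J'_r=\emptyset$, so each comparison uses at most one intention at each time. Each intention $(a,t)$ lies in as many sets $J_r$ as sets $J'_s$. Match these occurrences in pairs $(r,s)$.

For each time $t$, give the comparisons that use $t$ distinct slots
$$f_r(t)\in\{kt,\dots,kt+k-1\}.$$
Each of them belongs to exactly one matched pair at that time. By exchanging the two slots of a pair where necessary, we can arrange that every matched pair $(r,s)$ for $(a,t)$ satisfies
$$\{(a,f_s(t))\}\succ\{(a,f_r(t))\}.\tag{6}$$

Each $f_r$ is strictly increasing. The sets $f_rJ_r$ and $f_rJ'_r$ are pairwise disjoint, and their union is a database. Put $U=\bigcup_rf_rJ_r$ and $U'=\bigcup_rf_rJ'_r$. By (iv) and (v), $U\succ U'$. There is at least one matched pair, since $J_1\ne J'_1$, so (6) and (v) give $U'\succ U$. This contradiction proves (vi).

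Let $G$ be the rational vector space with basis $Act\times\mathbb N$. Call a subset of $G$ a *cone* if it omits $0$ and is closed under addition and under multiplication by positive rationals. By (vi), the vectors $1_J-1_{J'}$ with $J\succ J'$ generate a cone. By Zorn's lemma, it lies in a maximal cone $P$.

If $x\ne0$ and $-x\notin P$, then $P$ and $x$ generate a cone, so $x\in P$. Hence $P$ is the set of positive elements of a total order that makes $G$ an ordered group. Let $w(j)$ be the basis vector $j$. Whenever $J\cup J'$ is a database, we have $w(J)>w(J')$ iff $J\succ J'$.

The weights are positive, because maximality gives $\{j\}\succ\emptyset$. The weighting is ordinal by (iv). By (i), $\gamma$ selects the option of greatest weight. ∎
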